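# Directional weak mixing in all dimensions: connected sets, asymptotic dimension, and lattices in Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinson and Şahin, and independently Liu, Liu and Yu, proved that dynamical and spectral weak mixing along a line agree for $\mathbb Z^2$-actions. Robinson and Şahin conjectured the same for every subspace of $\mathbb R^d$. We prove the conjecture and go beyond it in three ways. We determine the almost periodic functions along every coarsely connected subset of $\mathbb Z^d$. We show that the largest dimension of a non-weakly mixing direction equals the largest asymptotic dimension of a set of large correlations. Finally, we extend the equivalence, in its suspension form, to lattices in arbitrary connected Lie groups.

## 1. Introduction

### Definitions

Write $e(t)=e^{2\pi it}$, and let $p:\mathbb R^d\to\mathbb T^d$ be the quotient map. Let $U$ be a unitary representation of $\mathbb Z^d$ on a Hilbert space $\mathcal H$. The spectral measure $\sigma_f$ of $f\in\mathcal H$ is defined by
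$$\langle U^nf,f\rangle=\widehat\sigma_f(n)=\int e(-n\cdot\theta)\,d\sigma_f(\theta).$$

For a subspace $L\subseteq\mathbb R^d$ and $r>0$, the *strip* $L(r)$ is $\{n\in\mathbb Z^d:\operatorname{dist}(n,L)<r\}$. An *$L$-wall* is a coset of the subgroup $W_L=p(L^\perp)$ of $\mathbb T^d$. A measure *charges* a set if it gives it positive mass. For $S\subseteq\mathbb Z^d$, put
$$\begin{aligned}
AP(S)&=\{f:\{U^nf:n\in S\}\text{ is precompact}\},\\
\mathcal H_{\rm d}(L)&=\{f:\sigma_f\text{ is concentrated on countably many $L$-walls}\},\\
\mathcal H_{\rm c}(L)&=\{f:\sigma_f\text{ charges no $L$-wall}\}.
\end{aligned}$$
By the spectral theorem, $\mathcal H=\mathcal H_{\rm d}(L)\oplus\mathcal H_{\rm c}(L)$. The set $AP(S)$ is a closed subspace, preserved by every bounded operator commuting with $U$.

Let $T$ be a measure preserving $\mathbb Z^d$-action on a Lebesgue probability space $(X,\mu)$, and let $U$ be its Koopman representation on $L^2_0(X)$. The action is

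- *spectrally weakly mixing in direction $L$* if $\mathcal H_{\rm d}(L)=0$;
- *dynamically weakly mixing in direction $L$* if $AP(L(r))=0$.

The second condition is equivalent to the triviality of the algebra of almost periodic sets. Indeed, almost periodicity is preserved by composition with Lipschitz functions and by $L^2$ limits, so it passes from $f$ to the indicator of $f^{-1}(O)$ for every open $O\subseteq\mathbb C$.

### Previous results

The dynamical notions were introduced, for lines, by Liu and Xu [LX] and Liu [L]. The spectral notion is due to Robinson, Rosenblatt and Şahin [RRS]. They defined it for all $d$ and $L$ through the unit suspension, and characterized it by walls.

The best previous result I know of concerns $d=2$ and $\dim L=1$. In that case Robinson and Şahin [RS] and Liu, Liu and Yu [LLY] independently proved that the two notions agree. More precisely, [RS] proves $AP(L(r))=\mathcal H_{\rm d}(L)$ by means of a Wiener lemma for irrational lines. The equivalence for general $d$ and $L$ is conjectured in [RS, §7].

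### New results

An *$R$-chain* is a finite sequence whose consecutive terms are at distance at most $R$. A set is *$R$-connected* if any two of its points are joined by an $R$-chain inside it. It is *coarsely connected* if it is $R$-connected for some $R$. For nonempty $S\subseteq\mathbb Z^d$ let
$$L_S=\{\xi\in\mathbb R^d:\sup_{s\in S}|\xi\cdot s|<\infty\}^\perp .$$
This is the smallest subspace that has a strip containing $S$.

**Theorem A.** *Let $U$ be any unitary representation of $\mathbb Z^d$.*

1. *For every subspace $L$ and every $r>0$, we have $AP(L(r))=\mathcal H_{\rm d}(L)$. In particular, the conjecture of [RS] holds.*
2. *For every nonempty coarsely connected $S\subseteq\mathbb Z^d$, we have $AP(S)=\mathcal H_{\rm d}(L_S)$.*

Thus a strip of any dimension can be replaced by a single path. For example, a weakly mixing $\mathbb Z^2$-action has no nonconstant function that is almost periodic along $\{(n,\lfloor\beta n+\log\log n\rfloor):n\ge3\}$. This holds even if every function is almost periodic along the line of slope $\beta$. Proposition 3 shows that part 2 fails if the steps may grow, however slowly.

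The next theorem identifies $\mathcal H_{\rm c}(L)$ with the vectors whose correlations vanish on average along the strip. Let $P$ and $q$ be the orthogonal projections onto $L$ and $L^\perp$. Let $M=\overline{q(\mathbb Z^d)}$, with Haar measure $dy$, and let $\Omega=\{y\in M:|y|<r\}$. Take balls $B_j\subseteq L$ with arbitrary centres and radii $t_j\to\infty$, and set
$$S_j=\{n\in L(r):Pn\in B_j\}.$$

**Theorem B.** *Let $\sigma$ be a finite positive measure on $\mathbb T^d$, and let $\theta_i+W_L$ be the distinct $L$-walls that it charges. Let $\nu_i$ be a finite positive measure on $L^\perp$ whose image under $\xi\mapsto\theta_i+p(\xi)$ is the restriction of $\sigma$ to the $i$th wall. Then*
$$\lim_{j\to\infty}\frac1{|S_j|}\sum_{n\in S_j}|\widehat\sigma(n)|^2=\sum_i\frac1{|\Omega|}\int_\Omega|\widehat\nu_i(y)|^2\,dy .$$
*The limit is zero if and only if $\sigma$ charges no $L$-wall.*

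The third theorem turns this dichotomy into an exact dimension formula. A set $E\subseteq\mathbb R^d$ has *asymptotic dimension* $\operatorname{asdim}E\le w$ if, for every $R$, it can be coloured with $w+1$ colours so that monochromatic $R$-chains have uniformly bounded diameter. We use the standard facts that $\operatorname{asdim}\mathbb R^w=w$, and that sets at finite Hausdorff distance have the same asymptotic dimension [BD].

For $\sigma\ne0$ define
$$w(\sigma,L)=\max\{\dim L':L'\subseteq L\text{ is a subspace and $\sigma$ charges an $L'$-wall}\}.$$
The subspace $L'=0$ always qualifies.

**Theorem C.** *Let $f\ne0$, let $L$ be a subspace, and let $r>0$. For all $g\in\mathcal H$ and $\varepsilon>0$,*
$$\operatorname{asdim}\{n\in L(r):|\langle U^nf,g\rangle|\ge\varepsilon\}\le w(\sigma_f,L).$$
*Equality holds when $g=f$ and $\varepsilon$ is sufficiently small.*

Consequently, for $1\le l\le\dim L$, an action is weakly mixing in every $l$-dimensional direction inside $L$ exactly when all these sets have asymptotic dimension less than $l$.

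Zero density along each strip does not by itself give such a bound. The set $\{(n,\lfloor\sqrt n\rfloor):n\ge0\}$ meets every strip around a line in a finite set, yet has asymptotic dimension one.

We say that $T$ is *mixing along* a sequence if the corresponding Koopman operators tend weakly to $0$ on $L^2_0(X)$.

**Corollary.** *A $\mathbb Z^d$-action is weakly mixing in every one-dimensional direction if and only if every infinite coarsely connected subset of $\mathbb Z^d$ contains a sequence along which it is mixing.*

By [RRS], these conditions hold for a generic action.

Finally, let $\Gamma$ be a lattice in a connected Lie group $G$, and let $H$ be any subgroup of $G$. The *$H$-strips* are the sets $\Gamma\cap KHK$ with $K\subseteq G$ compact. The *suspension* of a $\Gamma$-space $Y$ is $\Gamma\backslash(G\times Y)$, on which $G$ acts by right translation in the first coordinate.

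**Theorem D.** *For a measure preserving action of $\Gamma$ on a Lebesgue probability space $X$, the following are equivalent.*

1. *No nonzero $f\in L^2_0(X)$ has precompact orbit along every $H$-strip.*
2. *Every $H$-invariant $L^2$ function on the suspension of $X\times X$ is a function on the base $\Gamma\backslash G$.*
3. *Some $H$-strip contains a sequence along which the action is mixing.*

For $(G,\Gamma,H)=(\mathbb R^d,\mathbb Z^d,L)$, condition 1 is dynamical weak mixing. Condition 2 then says that $T\times T$ is ergodic in direction $L$ in the sense of [RRS]. Theorem D assumes neither amenability nor cocompactness.

## 2. Strips

If $L=0$, the strip is finite and $\mathbb T^d$ is the only wall, so Theorems A(1) and B are immediate. Assume $l=\dim L\ge1$.

The following lemma is a form of the uniform distribution theorem for cut-and-project sets (cf. [Mo]). We give a proof that needs no assumption on $L\cap\mathbb Z^d$.

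**Lemma 1.** *For large $j$ the set $S_j$ is nonempty. The averages $a_j(\theta)=|S_j|^{-1}\sum_{n\in S_j}e(-n\cdot\theta)$ satisfy*
$$a_j(\theta)\to0\quad(\theta\notin W_L),\qquad a_j(p(\xi))\to\frac1{|\Omega|}\int_\Omega e(-y\cdot\xi)\,dy\quad(\xi\in L^\perp).$$

*Proof.* Define measures on $M$ by
$$\lambda_j^\theta=t_j^{-l}\sum_{n\in\mathbb Z^d:\ Pn\in B_j}e(-n\cdot\theta)\,\delta_{qn}.$$
Fix $s,b>0$, and consider the lattice points with $|qn|\le s$. Comparison with unit cubes gives three estimates.

- The number with $Pn\in B_j$ is $O(t_j^l)$.
- If $s\ge\sqrt d$, this number is at least a positive constant times $t_j^l$ for large $j$.
- The number with $Pn$ within distance $b$ of $\partial B_j$ is $O(t_j^{l-1})$.

By the first estimate, every subsequence of $(\lambda_j^\theta)$ has a vaguely convergent subsequence. By the third, every limit $\lambda$ satisfies
$$\int\varphi(y+qm)\,d\lambda(y)=e(m\cdot\theta)\int\varphi\,d\lambda\qquad(\varphi\in C_c(M),\ m\in\mathbb Z^d).\tag{1}$$

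First take $\theta=0$. Every limit is nonzero by the second estimate and $M$-invariant by (1). So it is a positive multiple of Haar measure.

The closed group $M$ is a discrete union of translates of a subspace. The set $\Omega$ meets finitely many of these translates, each in a relatively open ball. Its boundary in $M$ is therefore null. It follows that $S_j\neq\emptyset$ for large $j$, and that the points $qn$, $n\in S_j$, equidistribute in $\Omega$. Since $n\cdot\xi=qn\cdot\xi$ for $\xi\in L^\perp$, this proves the second limit.

Now suppose that, for some $\theta$, a limit $\lambda$ is nonzero. Choose $\varphi$ with $\int\varphi\,d\lambda=1$. The function $\chi(z)=\int\varphi(y+z)\,d\lambda(y)$ is continuous on $M$, and $\chi(qm)=e(m\cdot\theta)$ by (1). Hence $\chi$ is a character of $M$. It extends to a character $z\mapsto e(z\cdot\xi)$ of $L^\perp$, with $\xi\in L^\perp$, and so $\theta=p(\xi)$.

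Thus $\lambda_j^\theta\to0$ vaguely when $\theta\notin W_L$. Since $|\lambda_j^\theta|\le\lambda_j^0$ and $\partial\Omega$ is null, we get $a_j(\theta)=\lambda_j^\theta(\Omega)/\lambda_j^0(\Omega)\to0$. ∎

**Proof of Theorem B.** The measures $\nu_i$ exist because $p:L^\perp\to W_L$ has discrete kernel, and hence a Borel section. We have
$$\frac1{|S_j|}\sum_{n\in S_j}|\widehat\sigma(n)|^2=\iint a_j(\theta-\theta')\,d\sigma(\theta)\,d\sigma(\theta').$$
By Lemma 1 the integrand converges boundedly. Its limit vanishes unless $\theta$ and $\theta'$ lie in the same wall. By Fubini's theorem, only charged walls contribute. The $i$th contributes
$$\iint\frac1{|\Omega|}\int_\Omega e(-y\cdot(\xi-\xi'))\,dy\,d\nu_i(\xi)\,d\nu_i(\xi')=\frac1{|\Omega|}\int_\Omega|\widehat\nu_i(y)|^2\,dy.$$
This is positive, because $\widehat\nu_i$ is continuous and $\widehat\nu_i(0)>0$. ∎

**Proof of Theorem A(1).** Suppose $\sigma_f$ is concentrated on one wall $\theta+W_L$, and lift it to a measure $\nu$ on $L^\perp$. Then
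$$\|U^mf-U^nf\|^2=2\widehat\nu(0)-2\operatorname{Re}\big(e(-(m-n)\cdot\theta)\,\widehat\nu(qm-qn)\big).$$
This is uniformly small when $(e(m\cdot\theta),qm)$ is close to $(e(n\cdot\theta),qn)$. For $n\in L(r)$ these pairs lie in a bounded subset of $\mathbb C\times L^\perp$, so $f\in AP(L(r))$. Taking sums and limits gives $\mathcal H_{\rm d}(L)\subseteq AP(L(r))$.

If the inclusion were strict, there would be a unit vector $f\in AP(L(r))\cap\mathcal H_{\rm c}(L)$. Partition $L(r)$ into finitely many classes, say $N$, such that $\|U^mf-U^nf\|\le1$ within each class. Then $|\widehat\sigma_f(m-n)|\ge1/2$ within each class.

By Cauchy–Schwarz, a proportion at least $1/N$ of the pairs in $S_j^2$ lie in a common class. Hence
$$\frac1{4N}\le\frac1{|S_j|^2}\sum_{m,n\in S_j}|\widehat\sigma_f(m-n)|^2=\iint|a_j(\theta-\theta')|^2\,d\sigma_f(\theta)\,d\sigma_f(\theta').$$
The right side tends to zero by Lemma 1, since $\sigma_f$ charges no wall. This is a contradiction. ∎

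## 3. Connected sets

Write $kA=A+\dots+A$ for the $k$-fold sumset. In this section and the next,
$$k=(d+1)^2 .$$

We use the Hobby–Rice theorem [HR]: *for integrable $u:[0,1]\to\mathbb R^d$, one can cut $[0,1]$ at no more than $d$ points and sort the pieces into two families over which $u$ has equal integrals.*

The halving argument below is that of Stromquist and Woodall [SW]. Sums of continua are used in a related way in [BJJ].

**Lemma 2.** *If $C\subseteq\mathbb Z^d$ is nonempty and $R$-connected, every point of $\overline{\operatorname{conv}}(C-C)$ is within distance $kR$ of $k(C-C)$.*

*Proof.* Fix $a,b\in C$ and put $v=b-a$. Let $\gamma:[0,1]\to\mathbb R^d$ be a piecewise affine path from $a$ to $b$, with vertices in $C$ and edges of length at most $R$.

Let $I$ be the set of $\alpha\in[0,1]$ such that $\alpha v=\int_J\gamma'$ for some union $J$ of at most $d$ nonoverlapping, possibly degenerate, intervals. The set $I$ contains $0$. It is closed, by compactness of the set of possible endpoints.

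Let $\alpha\in I$, witnessed by $J$. Both $J$ and its complement consist of at most $d+1$ intervals, and their integrals are $\alpha v$ and $(1-\alpha)v$. Let $J'$ be either set, and apply the Hobby–Rice theorem to $\gamma'1_{J'}$. This cuts $J'$ into at most $2d+1$ intervals, sorted into two families with equal integrals. One family has at most $d$ members. Therefore
$$\alpha/2\in I\quad\text{and}\quad(1-\alpha)/2\in I .$$

These two contractions map $[0,\frac12]$ onto its two halves, so the orbit of $0$ under them is dense in $[0,\frac12]$. Thus $I\supseteq[0,\frac12]$. Taking complements, we see that for every $\alpha\in[0,1]$ the vector $\alpha v$ is a sum of at most $d+1$ increments $\gamma(t)-\gamma(s)$. Each increment is within distance $R$ of $C-C$.

By Carathéodory's theorem, a point of $\operatorname{conv}(C-C)$ is a sum of at most $d+1$ vectors $\alpha v$ of this kind. Since $0\in C-C$, the point is within distance $kR$ of $k(C-C)$. The bound passes to the closure. ∎

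**Proof of Theorem A(2).** Let $S$ be $R$-connected, and put $L=L_S$. Since $S$ lies in a strip around $L$, part 1 gives $\mathcal H_{\rm d}(L)\subseteq AP(S)$.

We claim that $L\subseteq\overline{\operatorname{conv}}(S-S)$. Otherwise, separation gives $v\in L$ and $\xi\in\mathbb R^d$ with
$$\xi\cdot v>\sup_{x\in S-S}\xi\cdot x\ge0.$$
Then $\xi$ is bounded on $S$, so $\xi\perp L$. This contradicts $\xi\cdot v>0$.

Lemma 2 now gives $L(1)\subseteq k(S-S)+F$ for a finite set $F\subseteq\mathbb Z^d$.

Let $f\in AP(S)$. Then $S$ is totally bounded for the translation invariant pseudometric $\|U^mf-U^nf\|$ on $\mathbb Z^d$. For such a pseudometric, sums and differences of totally bounded sets are totally bounded. So $L(1)$ is totally bounded, and $f\in AP(L(1))=\mathcal H_{\rm d}(L)$. ∎

The bound on the steps is necessary already for $d=1$. The following construction uses the atom-splitting method of Fayad and Thouvenot [FT].

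**Proposition 3.** *Let $\omega:\mathbb N\to[1,\infty)$ be nondecreasing and unbounded. There are a set $S=\{s_1<s_2<\cdots\}\subseteq\mathbb N$ with $s_{i+1}-s_i\le\omega(s_i)$, and a nonatomic probability measure $\sigma$ on $\mathbb T$, such that $\widehat\sigma(s_i)\to1$.*

*In particular, a vector with spectral measure $\sigma$ lies in $AP(S)$ and is orthogonal to $\mathcal H_{\rm d}(L_S)$.*

*Proof.* Put $Q_0=N_0=1$ and $Q_{j+1}=2^{j+2}N_j$. Let $N_{j+1}$ be a positive multiple of $Q_{j+1}$ with $\omega(N_{j+1})\ge Q_{j+1}$. Then
$$S=\bigcup_{j\ge0}\big(Q_j\mathbb Z\cap[N_j,N_{j+1})\big)$$
has the required gaps.

Let $\sigma_0=\delta_0$. Obtain $\sigma_{j+1}$ from $\sigma_j$ by moving half of a heaviest atom by $1/Q_{j+1}$. Then $\sigma_j$ has $j+1$ atoms, all in $Q_j^{-1}\mathbb Z/\mathbb Z$. Their masses are within a factor $2$ of one another, so each is at most $2/(j+1)$.

After stage $j$, mass moves by a total distance of at most $4/(3Q_{j+1})\le1/(3Q_j)$. Hence $\sigma_j$ converges weakly to a measure $\sigma$ whose atoms have mass at most $2/(j+1)$ for every $j$. So $\sigma$ is nonatomic.

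For $s$ in the $j$th block of $S$ we have $\widehat\sigma_j(s)=1$. Comparing through $\sigma_{j+1}$ gives
$$|\widehat\sigma(s)-1|\le\frac2{j+1}+\frac{8\pi N_{j+1}}{3Q_{j+2}}\longrightarrow0 .$$
Finally, if $\sigma_f=\sigma$ then $U^{s_i}f\to f$ in norm, while $L_S=\mathbb R$ and the $\mathbb R$-walls are points. ∎

## 4. The dimension formula

We prove Theorem C. Normalize $\|f\|=1$, and put $w=w(\sigma_f,L)$.

### The lower bound

Choose $L'\subseteq L$ of dimension $w$ such that $\sigma_f$ charges an $L'$-wall. Let $c>0$ be the limit in Theorem B for the strip $L'(r)$, and let $\varepsilon^2<c$.

That limit holds for balls with arbitrary centres. So there is $t$ such that every ball of radius $t$ in $L'$ contains the projection of some $n\in L'(r)$ with $|\widehat\sigma_f(n)|\ge\varepsilon$. The set $\{n\in L'(r):|\widehat\sigma_f(n)|\ge\varepsilon\}$ is therefore at finite Hausdorff distance from $L'$. It has asymptotic dimension $w$ and is contained in $L(r)$.

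### The upper bound

Lemma 2 will control the times at which an orbit visits a small ball in the norm topology. We then pass from small balls to weakly compact sets by induction on the norm.

Call a set *$(R,D)$-colourable* if it has a colouring with $w+1$ colours in which every monochromatic $R$-chain has diameter at most $D$. We need the usual finite union lemma (cf. [BD]) with explicit constants.

**Lemma 4.** *If $F_1$ is $(R,D_1)$-colourable and $F_2$ is $(D_1+2R,D_2)$-colourable, then $F_1\cup F_2$ is $(R,D_2+2D_1+2R)$-colourable.*

*Proof.* Assume the sets are disjoint, and combine the colourings using the same $w+1$ colours. In a monochromatic $R$-chain, each run of points of $F_1$ has diameter at most $D_1$. Successive points of $F_2$ in the chain are therefore at distance at most $D_1+2R$, so they form a set of diameter at most $D_2$. If this set is nonempty, every point of the chain is within $D_1+R$ of it. Otherwise the chain has diameter at most $D_1$. ∎

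Let $\mathfrak B$ be the closed unit ball of the cyclic subspace generated by $f$, **with the weak topology**. It is compact and metrizable, and each $U^n$ is a homeomorphism of it. Every $h\in\mathfrak B$ satisfies $\sigma_h\ll\sigma_f$.

For $A\subseteq\mathfrak B$, an *$A$-pattern* is a finite set $F\subseteq\mathbb Z^d$ such that

- $F-F\subseteq L(2r)$, and
- some $x\in\mathfrak B$ satisfies $U^nx\in A$ for all $n\in F$.

Subsets and translates of $A$-patterns are $A$-patterns.

Call $A$ *$R$-good* if there is $D$ such that all $A$-patterns are $(R,D)$-colourable. Call it *good* if it is $R$-good for every $R$. Both properties pass to subsets.

An $(A\cup A')$-pattern is the union of an $A$-pattern and an $A'$-pattern. So Lemma 4 gives:
$$\text{if $A$ is $R$-good and $A'$ is good, then $A\cup A'$ is $R$-good.}\tag{2}$$
In particular, finite unions of good sets are good. Put $\delta=1/(2k)$.

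**Lemma 5.** *For $0\ne h\in\mathfrak B$, the set $A=\{x\in\mathfrak B:\|x-h\|\le\delta\|h\|\}$ is good.*

*Proof.* Fix $R$, and define
$$E=\{n\in\mathbb Z^d:\|U^nh-h\|\le\|h\|\},$$
$$Y=\{y\in\mathbb R^d:\operatorname{dist}(y,E)\le kR,\ \operatorname{dist}(y,L)\le2r\}.$$
On $E$ we have $|\widehat\sigma_h|\ge\|h\|^2/2$.

Suppose $Y$ contains a subspace $L'$ of dimension $w+1$. Then $L'\subseteq L$, and every point of $L'$ is within $kR$ of $E$. So $E$ has positive lower density in the strip $L'(kR+1)$. By Theorem B, $\sigma_h$ charges an $L'$-wall. Then so does $\sigma_f$, contrary to the definition of $w$.

Thus $Y$ contains no such subspace. Since $Y$ is closed and the Grassmannian is compact, there is $t>0$ such that $Y$ contains no $(w+1)$-dimensional disc of radius $t$ centred at $0$.

Let $C$ be an $R$-connected component of an $A$-pattern with witness $x$. For $m,n\in C$,
$$\|U^{m-n}h-h\|\le\|h-U^nx\|+\|U^mx-h\|\le\|h\|/k.$$
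Hence $k(C-C)\subseteq E$. By Lemma 2, the symmetric convex set $K=\operatorname{conv}(C-C)$ lies in $Y$.

John's theorem [J], applied in the span of $K$, gives a centred ellipsoid $\mathcal E$ with $\mathcal E\subseteq K\subseteq\sqrt d\,\mathcal E$. At most $w$ semiaxes of $\mathcal E$ have length at least $t$. So $K$ lies within distance $\sqrt d\,t$ of some $w$-dimensional subspace.

Choose $D_0$ such that $\mathbb R^w$ is $(R,D_0)$-colourable. Pull such a colouring back to $C$ by orthogonal projection onto that subspace. This shows that $C$ is $(R,D_0+\sqrt d\,t)$-colourable.

The bound does not depend on $C$ or on the pattern. Colouring each component separately proves the lemma. ∎

The patching argument in the next lemma follows an idea from the theory of Borel asymptotic dimension [CJMST].

**Lemma 6.** *If $A\subseteq\mathfrak B$ is compact and good, then for every $R$ it has an $R$-good open neighbourhood.*

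*Proof.* We may assume $A\neq\emptyset$. For each $s$ choose $D(s)\ge0$ such that all $A$-patterns are $(s,D(s))$-colourable. Put $R_0=R$ and $\Delta_0=D(R)$. For $1\le i\le d$ put
$$R_i=\Delta_{i-1}+2R,\qquad\Delta_i=D(R_i)+2\Delta_{i-1}+2R.$$
Then $R_0\le\dots\le R_d$. Since $\operatorname{asdim}\mathbb Z^d=d$, there are $N$ and a partition $\mathbb Z^d=Z_0\cup\dots\cup Z_d$ such that the $R_d$-connected components of each $Z_i$ have diameter at most $N$.

Fix a metric for $\mathfrak B$, and let $A_j$ be the closed $1/j$-neighbourhood of $A$. If $F$ is finite and $\bigcap_{n\in F}U^{-n}A=\emptyset$, compactness gives $\bigcap_{n\in F}U^{-n}A_j=\emptyset$ for large $j$. Up to translation, only finitely many $F\subseteq\mathbb Z^d$ have diameter at most $N$. Hence there is an open $V\supseteq A$ such that every $V$-pattern of diameter at most $N$ is an $A$-pattern.

Let $F$ be any $V$-pattern. Every $R_i$-connected component of $F\cap Z_i$ has diameter at most $N$, so it is an $A$-pattern. Thus $F\cap Z_i$ is $(R_i,D(R_i))$-colourable.

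By Lemma 4 and induction, $F\cap(Z_0\cup\dots\cup Z_i)$ is $(R,\Delta_i)$-colourable. So $F$ is $(R,\Delta_d)$-colourable. ∎

The last step adapts the slicing argument that bounds the Szlenk index of Hilbert space.

**Lemma 7.** *Let $\eta=(1+\delta^2/2)^{-1/2}$. For every integer $j\ge0$, every compact set $A\subseteq\{x\in\mathfrak B:\|x\|>\eta^j\}$ is good.*

*Proof.* For $j=0$ the set is empty. Assume the statement for $j$, and let $A\subseteq\{\|x\|>\eta^{j+1}\}$ be compact. Norm balls are weakly closed, so
$$A_0=\{x\in A:\|x\|\le\eta^j\}$$
is compact.

For $x,h\in A_0$ we have $\|x\|^2\le(1+\delta^2/2)\|h\|^2$. If also
$$\operatorname{Re}\langle x,h\rangle>(1-\delta^2/4)\|h\|^2,\tag{3}$$
then expanding the square gives $\|x-h\|^2\le\delta^2\|h\|^2$. Condition (3) defines a weak neighbourhood of $h$. So $A_0$ is covered by finitely many of the sets in Lemma 5, and is good.

Given $R$, Lemma 6 provides an $R$-good open set $V\supseteq A_0$. The compact set $A\setminus V$ lies in $\{\|x\|>\eta^j\}$, so it is good by induction. By (2), $A$ is $R$-good. Since $R$ was arbitrary, $A$ is good. ∎

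To finish the proof of Theorem C, assume $g\ne0$ and put
$$A=\{x\in\mathfrak B:|\langle x,g\rangle|\ge\varepsilon\}.$$
This set is compact, and its elements have norm at least $\varepsilon/\|g\|$. By Lemma 7 it is good.

Every finite subset of $E_\varepsilon=\{n\in L(r):|\langle U^nf,g\rangle|\ge\varepsilon\}$ is an $A$-pattern, with witness $f$. Thus for every $R$ there is $D$ such that all finite subsets of $E_\varepsilon$ are $(R,D)$-colourable. By compactness of the space of colourings, so is $E_\varepsilon$. Hence $\operatorname{asdim}E_\varepsilon\le w$. ∎

**Proof of the Corollary.** Suppose $T$ is weakly mixing along every line. If a line $\ell$ lies in $L'$, then every $L'$-wall lies in an $\ell$-wall. So $w(\sigma_f,\mathbb R^d)=0$ for every nonzero $f\in L^2_0(X)$.

Let $(v_a)$ be an orthonormal basis of $L^2_0(X)$. By Theorem C and Lemma 4, the set
$$E_j=\{n:|n|\le j\}\cup\bigcup_{a,b\le j}\{n:|\langle U^nv_a,v_b\rangle|\ge1/j\}$$
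has asymptotic dimension zero. It therefore contains no infinite coarsely connected set. Given such a set $S$, choose $n_j\in S\setminus E_j$. Then $U^{n_j}\to0$ weakly.

Conversely, for a line $\ell$ the strip $\ell(\sqrt d)$ is infinite and coarsely connected. Suppose $T$ is mixing along a sequence $(n_j)$ in this strip, and let $f\in AP(\ell(\sqrt d))$. By precompactness, $U^{n_j}f\to0$ in norm, so $f=0$. ∎

## 5. Lattices in Lie groups

We use Moore's form of the Mautner phenomenon.

**Theorem (Moore [M]).** *Let $Q$ be a connected Lie group with Lie algebra $\mathfrak q$, and let $Y\in\mathfrak q$. Let $\mathfrak n_Y$ be the smallest ideal such that $\{e^{t\operatorname{ad}Y}:t\in\mathbb R\}$ acts on $\mathfrak q/\mathfrak n_Y$ as a relatively compact group. In any continuous unitary representation of $Q$, a vector fixed by $\exp(\mathbb RY)$ is fixed by the connected normal subgroup with Lie algebra $\mathfrak n_Y$.*

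**Lemma 8.** *Suppose a connected Lie group $Q$ has a faithful continuous unitary representation with a cyclic vector $F$ fixed by a subgroup $H$. Then $\operatorname{Ad}(H)$ is bounded.*

*Proof.* Otherwise there are $h_j\in H$ and $Y_j\to0$ in $\mathfrak q$ with $\operatorname{Ad}(h_j)Y_j\to Y\ne0$. For every $t$,
$$\|h_j\exp(tY_j)h_j^{-1}F-F\|=\|\exp(tY_j)F-F\|\to0,$$
so $\exp(\mathbb RY)$ fixes $F$. Also, $\operatorname{ad}Y$ is a limit of conjugates of $\operatorname{ad}Y_j$. Comparing characteristic polynomials shows that it is nilpotent.

A normal subgroup fixing the cyclic vector $F$ acts trivially, and so is trivial. Moore's theorem therefore gives $\mathfrak n_Y=0$. Thus $e^{t\operatorname{ad}Y}$ is a bounded polynomial in $t$, which forces $\operatorname{ad}Y=0$. But then $\exp(\mathbb RY)$ is a nontrivial normal subgroup fixing $F$, a contradiction. ∎

**Proof of Theorem D.** Let $\pi$ be the Koopman representation on $L^2(X)$. Let $\rho$ be the diagonal Koopman representation on $\mathcal V=L^2_0(X\times X)$. Normalize Haar measure so that $\Gamma\backslash G$ has measure one.

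The $L^2$ functions on the suspension that are orthogonal to all functions on the base form the Hilbert space
$$\mathcal I=\Big\{F:G\to\mathcal V\ :\ F(\gamma g)=\rho(\gamma)F(g),\ \int_{\Gamma\backslash G}\|F\|^2<\infty\Big\}.$$
The group $G$ acts on it by $(\tau(u)F)(g)=F(gu)$. Condition 2 says that $\mathcal I$ has no nonzero $H$-fixed vector.

**3 ⇒ 1.** A precompact sequence of constant norm can tend weakly to zero only if that norm is zero.

**2 ⇒ 3.** Let $(v_i)$ be an orthonormal basis of $L^2_0(X)$, and put $\kappa=\sum_i2^{-i}v_i\otimes\overline{v_i}\in\mathcal V$. Then
$$\psi(\gamma):=\langle\rho(\gamma)\kappa,\kappa\rangle=\sum_{i,j}2^{-i-j}|\langle\pi(\gamma)v_i,v_j\rangle|^2\ge0.$$
Let $D\subseteq G$ be a Borel fundamental domain for $\Gamma\backslash G$. Choose a relatively compact Borel set $D_0\subseteq D$ of measure at least $3/4$, and a compact set $K\supseteq D_0\cup D_0^{-1}$. It suffices to show that $c=\inf_{\Gamma\cap KHK}\psi$ is zero.

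Define $F\in\mathcal I$ by $F(\gamma x)=1_{D_0}(x)\rho(\gamma)\kappa$ for $x\in D$. Fix $h\in H$. The set of $x\in D_0$ with $xh\in\Gamma D_0$ has measure at least $1/2$. For such $x$, write $xh=\gamma x'$ with $x'\in D_0$. Then $\gamma\in KHK$. For all other $x\in D_0$ we have $F(xh)=0$. Therefore
$$\langle\tau(h)F,F\rangle=\int_{D_0}\langle F(xh),\kappa\rangle\,dx\ge c/2 .$$

The element of least norm in the closed convex hull of $\tau(H)F$ is $H$-fixed, so it is zero by condition 2. Its inner product with $F$ is at least $c/2$. Hence $c=0$.

**1 ⇒ 2.** Suppose $0\ne F\in\mathcal I$ is $H$-fixed. Replacing $F(g)$ by $F(g)/(1+\|F(g)\|)$, we may assume that $F$ is bounded.

Let $\mathcal Z$ be the closed span of $\tau(G)F$. Let $N$ be the kernel of the representation on $\mathcal Z$, and put $Q=G/N$. By Lemma 8, $\operatorname{Ad}_Q(H)$ is bounded. For compact $K\subseteq G$ this has two consequences.

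(a) The set $\{hxh^{-1}N:h\in H,\ x\in K\}$ is relatively compact in $Q$. Indeed, $Q$ is connected, so every $xN$ with $x\in K$ is a product of boundedly many exponentials of bounded elements of $\mathfrak q$.

(b) As $u\to1$ in $G$, we have $g^{-1}ugN\to N$ uniformly for $g\in KHK$. This holds because $\operatorname{Ad}_Q(g^{-1})$ is bounded on $KHK$.

Choose $\varphi\in C_c(G)$, nonnegative and of integral one, such that
$$F_1=\int\varphi(u)\,\tau(u)F\,du\ne0.$$
Since $F$ is bounded, $F_1$ is a continuous function on $G$, and $\|\tau(u)F_1-F_1\|_\infty\to0$ as $u\to1$. Since $F_1\in\mathcal Z$ is $N$-fixed, the same holds as $uN\to N$ in $Q$.

*We claim that the set of values $F_1(KHK)\subseteq\mathcal V$ is precompact for every compact $K$.*

For $x,x'\in K$ and $h\in H$,
$$\tau(xhx')F_1=\int\varphi(u)\,\tau(x\,hx'uh^{-1})F\,du .$$
Apply (a) to the compact set $K\operatorname{supp}\varphi$. It shows that all these vectors lie in the closed convex hull of one compact set. So $\tau(KHK)F_1$ is precompact in $\mathcal I$.

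Let $\varepsilon>0$. By (b), there is a relatively compact open neighbourhood $O$ of $1$, injecting into $\Gamma\backslash G$, such that
$$\|F_1(ug)-F_1(g)\|\le\|\tau(g^{-1}ug)F_1-F_1\|_\infty\le\varepsilon\qquad(u\in O,\ g\in KHK).$$
The operator $J\Phi=|O|^{-1}\int_O\Phi(u)\,du$ is bounded from $\mathcal I$ to $\mathcal V$. The last inequality gives $\|J\tau(g)F_1-F_1(g)\|\le\varepsilon$ for $g\in KHK$. Thus $F_1(KHK)$ is within $\varepsilon$ of a precompact set. Since $\varepsilon$ is arbitrary, the claim follows.

Choose $g_0$ with $\kappa_1=F_1(g_0)\ne0$. Since $\rho(\gamma)\kappa_1=F_1(\gamma g_0)$, the claim shows that $\kappa_1$ has precompact orbit along every $H$-strip.

For $\kappa'\in\mathcal V$, let $A_{\kappa'}$ be the Hilbert–Schmidt operator on $L^2(X)$ with kernel $\kappa'$. For $v\in L^2(X)$,
$$\pi(\gamma)A_{\kappa_1}v=A_{\rho(\gamma)\kappa_1}\,\pi(\gamma)v .$$
A norm-precompact family of compact operators maps a bounded set into a precompact set. So every function in the range of $A_{\kappa_1}$ has precompact orbit along every $H$-strip. The same holds for the kernel obtained by exchanging the two variables of $\kappa_1$.

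Since $\kappa_1$ is nonzero and has integral zero, it is nonconstant. One of these two ranges therefore contains a nonconstant function. Subtracting its mean contradicts condition 1. ∎

## References

[BD] G. Bell and A. Dranishnikov, *Asymptotic dimension*, Topology Appl. 155 (2008).

[BJJ] T. Banakh, E. Jabłońska and W. Jabłoński, *The continuity of additive and convex functions which are upper bounded on non-flat continua in $\mathbb R^n$*, Topol. Methods Nonlinear Anal. 54 (2019).

[CJMST] C. Conley, S. Jackson, A. Marks, B. Seward and R. Tucker-Drob, *Borel asymptotic dimension and hyperfinite equivalence relations*, Duke Math. J. 172 (2023).

[FT] B. Fayad and J.-P. Thouvenot, *On the convergence to 0 of $m_n\xi$ mod 1*, Acta Arith. 165 (2014).

[HR] C. R. Hobby and J. R. Rice, *A moment problem in $L_1$ approximation*, Proc. Amer. Math. Soc. 16 (1965).

[J] F. John, *Extremum problems with inequalities as subsidiary conditions*, in Studies and Essays Presented to R. Courant, Interscience, 1948.

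[L] C. Liu, *Directional weak mixing for $\mathbb Z^q$-actions*, arXiv:2106.07950.

[LLY] C. Liu, K. Liu and T. Yu, *Directional ergodic theorems, ergodicity, and weak mixing for $\mathbb Z^2$-actions*, arXiv:2611.10409.

[LX] C. Liu and L. Xu, *Directional Kronecker algebra for $\mathbb Z^q$-actions*, arXiv:2105.03130.

[M] C. C. Moore, *The Mautner phenomenon for general unitary representations*, Pacific J. Math. 86 (1980), 155–169.

[Mo] R. V. Moody, *Uniform distribution in model sets*, Canad. Math. Bull. 45 (2002).

[RRS] E. A. Robinson, Jr., J. Rosenblatt and A. A. Şahin, *Directional ergodicity, weak mixing and mixing for $\mathbb Z^d$- and $\mathbb R^d$-actions*, arXiv:2203.06710.

[RS] E. A. Robinson, Jr. and A. A. Şahin, *Directional weak mixing and directional Kronecker for $\mathbb Z^2$-actions*, arXiv:2611.10761.

[SW] W. Stromquist and D. R. Woodall, *Sets on which several measures agree*, J. Math. Anal. Appl. 108 (1985).
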